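\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\calclayout
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}

\title[Poissonian spacings of $\MakeLowercase{n}^{\MakeLowercase{d}}\alpha$]{A short proof of the criterion for Poissonian spacings of $\boldsymbol{n^d\alpha}$}
\subjclass[2020]{Primary 11K06. Secondary 11J71, 11T23.}
\keywords{Correlations, fractional parts, exponential sums along curves, Gauss sums.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
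Fassina, Kim and Zaharescu determined when $n^d\alpha \bmod 1$ is Poissonian along a subsequence attached to very good rational approximations of $\alpha$, and found that the answer does not depend on $d\geq 2$. We give a short proof of their theorem.
\end{abstract}

\maketitle

\section{Introduction}

The fractional parts of a polynomial with irrational leading coefficient are uniformly distributed, and one may ask whether they also resemble random points at the scale of their mean spacing. The question is motivated by the work of Berry and Tabor \cite{BT77} on the spectra of integrable systems. In degree one the three gap theorem gives a negative answer. For $n^d\alpha$ with $d\geq2$ and almost every $\alpha$, the pair correlation is Poissonian by a theorem of Rudnick and Sarnak \cite{RS98}. Lutsko, Rome and Technau \cite{LRT26} recently obtained the same for the $m$-level correlation when $d$ is large in terms of $m$.

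When $\alpha$ is well approximable, all correlations can be treated at once along a subsequence. For $d=2$ this was done by Rudnick, Sarnak and Zaharescu \cite{RSZ01} for approximants with prime denominators, and by Zaharescu \cite{Z03} for arbitrary denominators. Fassina, Kim and Zaharescu \cite{FKZ20} then settled every degree, and their theorem is the subject of this paper.

Given integers $d,m\geq 2$ and a test function $f\in C_c^\infty(\R^{m-1})$, put
\[
R^{(m)}(N,d,\alpha,f)=\frac1N\sum_{\substack{1\leq n_1,\dots,n_m\leq N\\ n_i\text{ distinct}}}\ \sum_{\bm l\in\Z^{m-1}}
f\Big(\big(N(l_i+n_i^d\alpha-n_{i+1}^d\alpha)\big)_{1\leq i<m}\Big).
\]
The sequence $n^d\alpha\bmod 1$ is {\bf Poissonian along} $N_j\to\infty$ if $R^{(m)}(N_j,d,\alpha,f)\to\int f$ for all $m\geq 2$ and all $f$. It is {\bf Poissonian with respect to} a sequence of fractions $b_j/q_j\to\alpha$ if this happens for some $N_j$ with $\log N_j/\log q_j\to1$. Denominators are always positive.

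\begin{theorem}[{\cite[Theorem 1.1]{FKZ20}}]\label{dichotomy}
Let $\alpha$ be irrational, and suppose that $b_j/q_j\to\alpha$ and
\[
\Big|\alpha-\frac{b_j}{q_j}\Big|\leq q_j^{-k_j},\qquad k_j\to\infty.
\]
Then $n^d\alpha\bmod 1$ is Poissonian with respect to $(b_j/q_j)$ either for {\bf all} $d\geq2$ or for {\bf none}.
\end{theorem}

We also prove the two more precise results of \cite{FKZ20} from which this follows: the convergence theorem for $bn^d/q$, in its whole range (Theorem \ref{convergence}), and the criterion in terms of square factors of the $q_j$ (Theorem \ref{criterion}). The only deep result we use is Bombieri's bound for exponential sums along a curve, which the earlier proofs use as well.

The difficulty lies in the convergence theorem. As in \cite{RSZ01,Z03,FKZ20}, we complete the sums and arrive at exponential sums along a family of curves. The proof in \cite{FKZ20} decides by Gr\"obner bases which curves are irreducible. It then evaluates the zero frequency from Weil's point count and an expansion over divisors of $q$, and controls the other frequencies by analysing all the ways in which the curve can split modulo the primes dividing $q$. Two observations replace these three steps.

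First, cancellation at a non-zero frequency can be read off from one tangent line on each component, whether or not the curve is irreducible. The resulting bound involves only $m-1$ independent differences of the parameters, so its average factors (Section \ref{SecCurve}). Bounds of this shape, with one distinguished index, go back to Burgess's work on character sums \cite{Bu62}. Second, the number of points is needed only on average, and this average follows from Gauss sums and Parseval's identity (Section \ref{SecCount}). That computation is a variant of the classical mean square of short character sums; compare \cite{DE52}. The passage from $b/q$ to $\alpha$ in Section \ref{SecCriterion} is not new, and is included for completeness.

\begin{notation}
We write $e(x)=e^{2\pi ix}$, and $\omega(q)$ for the number of primes dividing $q$. We use two factorizations,
\[
q=\tilde q\,v^2=q_0q_1,
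\]
where $\tilde q$ is squarefree (the \emph{squarefree part} of $q$) and $q_1$ is the product of the primes dividing $q$ exactly once. Thus $(q_0,q_1)=1$, and comparing exponents gives $q_0\leq v^3$.

A test function has \emph{size at most} $K$ if it is supported where all coordinates lie in $[-K,K]$, and it and its first partial derivatives are bounded by $K$. Implied constants depend only on $d$, $m$, the size of the test function, and an arbitrarily small $\eps>0$ which may change from line to line. We freely use $C^{\omega(q)}\ll q^\eps$ for fixed $C$. The divisor bound and the inequality $(r,q)\leq\sum_{c\mid q,\,c\mid r}c$ give
\begin{equation}\label{gcd}
\sum_{1\leq r\leq X}(r,q)\ll q^\eps X,\qquad \sum_{1\leq r\leq q}\frac{(r,q)}{r}\ll q^\eps.
\end{equation}
In Sections \ref{SecCurve}--\ref{SecConv} we assume $(b,q)=1$.
\end{notation}

\section{An exponential sum along a curve}\label{SecCurve}

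For $\bm a,\bm r\in\Z^m$ define
\begin{gather*}
\mathcal C(\bm a,q)=\big\{\bm x\in(\Z/q\Z)^m:\ bx_1^d-a_1=\dots=bx_m^d-a_m\big\},\\
S(\bm a,\bm r,q)=\sum_{\bm x\in\mathcal C(\bm a,q)}e\Big(\frac{\bm r\cdot\bm x}{q}\Big).
\end{gather*}
This section is devoted to the following estimate.

\begin{proposition}\label{expsum}
For each $i\in\{1,\dots,m\}$,
\[
S(\bm a,\bm r,q)\ll q_0^m\,q^{1/2+\eps}\,(r_i,q)\prod_{j\neq i}(a_j-a_i,q).
\]
\end{proposition}

We recall Bombieri's bound in the case of a linear phase.

\begin{lemma}[{\cite[Theorem 6]{B66}}]\label{bombieri}
Let $p$ be a prime, and let $X\subset\mathbf A^m$ be a curve over $\F_p$, possibly reducible, of degree at most $D<p$. If a linear form $L$ over $\F_p$ is non-constant on every irreducible component of $X$ over $\overline{\F}_p$, then
\[
\sum_{\bm x\in X(\F_p)}e\big(L(\bm x)/p\big)\ll_D p^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{expsum}]
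We first show that, for a prime $p\nmid b$,
\begin{equation}\label{local}
S(\bm a,\bm r,p)\ll p^{1/2}\,(r_i,p)\prod_{j\neq i}(a_j-a_i,p).
\end{equation}
Once $x_i$ is chosen, every other coordinate has at most $d$ values, so $|S(\bm a,\bm r,p)|\leq d^{m-1}p$. We may therefore assume that $p>d^{m-1}$ and $p\nmid r_i\prod_{j\neq i}(a_j-a_i)$.

Let $X$ be the common zero set over $\overline{\F}_p$ of the polynomials
\[
G_j=bx_j^d-bx_i^d-(a_j-a_i),\qquad j\neq i,
\]
and let $Y$ be an irreducible component of $X$. There are $m-1$ equations, so $\dim Y\geq1$. Each $x_j$ is integral over $\overline{\F}_p[x_i]$, so the map $x_i\colon Y\to\mathbf A^1$ is finite. Hence $Y$ is a curve and this map is onto. By B\'ezout's inequality, $\deg X\leq d^{m-1}$.

Pick $P\in Y$ with $x_i(P)=0$. For $j\neq i$ we have $bx_j(P)^d=a_j-a_i\neq0$. Since $2\leq d<p$, the gradient of $G_j$ at $P$ is a non-zero multiple of the $j$-th basis vector. The tangent space of $Y$ at $P$, which has dimension at least one, is thus the $x_i$-axis. The form $\bm r\cdot\bm x$ does not vanish on that axis, so it is not constant on $Y$. Lemma \ref{bombieri} now gives \eqref{local}.

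For general $q$, the Chinese Remainder Theorem gives
\[
S(\bm a,\bm r,q)=S(\bm a,\lambda_0\bm r,q_0)\prod_{p\mid q_1}S(\bm a,\lambda_p\bm r,p)
\]
with integers $\lambda_0$ and $\lambda_p$, where $p\nmid\lambda_p$. Bound the first factor by $q_0^m$ and the others by \eqref{local}.
\end{proof}

\section{Two counting lemmas}\label{SecCount}

From now on $\bm a$ runs over $\Z^{m-1}$, and we set $a_m=0$. A star on a sum restricts it to those $\bm a$ for which $a_1,\dots,a_m$ are distinct. The first lemma says that $\mathcal C(\bm a,q)$ has about $q$ points on average.

\begin{lemma}\label{average}
For $g\in C_c^\infty(\R^{m-1})$ and $1\leq s\leq q$,
\[
\frac{1}{qs^{m-1}}\sideset{}{^*}\sum_{\bm a}g(\bm a/s)\,\#\mathcal C(\bm a,q)=\int g+O\big(q_0^mq^\eps s^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\rho(t)$ count the solutions of $bx^d\equiv t\pmod q$. Then $\rho$ has mean value $1$, it is bounded by $q_0d^{\omega(q)}$, and
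\begin{equation}\label{product}
\#\mathcal C(\bm a,q)=\sum_{t\bmod q}\rho(t)\prod_{i<m}\rho(t+a_i).
\end{equation}
The star excludes $O(s^{m-2})$ vectors with $g(\bm a/s)\neq0$, so we may drop it at a cost of $O(q_0^mq^\eps/s)$.

The classical bound for Gauss sums \cite[Theorem 5.32]{LN97} states that $|\sum_{x\bmod p}e(cx^d/p)|\leq(d-1)p^{1/2}$ for $p\nmid c$. By the Chinese Remainder Theorem, the Fourier coefficients $\hat\rho(r)=q^{-1}\sum_{x\bmod q}e(-rbx^d/q)$ therefore satisfy
\[
|\hat\rho(r)|^2\leq\prod_{p\mid q_1,\ p\nmid r}\frac{d^2}{p}\ll q^\eps\,\frac{(r,q)}{q_1}.
\]
For $h\in C_c^\infty(\R)$ put $H(r)=s^{-1}\sum_{a\in\Z}h(a/s)e(ra/q)$. Trivially $H(r)\ll1$, and partial summation gives $H(r)\ll q/(s|r|)$ for $0<|r|\leq q/2$. Thus $|H(r)|^2\ll q/(s|r|)$, and Parseval's identity and \eqref{gcd} yield
\begin{equation}\label{variance}
\frac1q\sum_{t\bmod q}\Big|\frac1s\sum_{a\in\Z}h(a/s)\big(\rho(t+a)-1\big)\Big|^2
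=\sum_{\substack{r\bmod q\\ r\not\equiv0}}|\hat\rho(r)H(r)|^2\ll\frac{q_0q^\eps}{s}.
\end{equation}

Now insert into \eqref{product} the identity
\[
\prod_{i<m}\rho(t+a_i)=1+\sum_{i<m}\big(\rho(t+a_i)-1\big)\prod_{j<i}\rho(t+a_j).
\]
The term $1$ contributes the Riemann sum $s^{1-m}\sum_{\bm a}g(\bm a/s)=\int g+O(1/s)$. In the $i$-th term, fix the $a_j$ with $j\neq i$, in one of $O(s^{m-2})$ ways, and let $h$ be $g$ as a function of its $i$-th variable. The factor $\rho(t)\prod_{j<i}\rho(t+a_j)$ does not involve $a_i$ and is $O(q_0^{m-1}q^\eps)$. Sum over $a_i$ first, and then apply the Cauchy--Schwarz inequality in $t$ and \eqref{variance}. This shows that the $i$-th term contributes $O(q_0^{m-1}q^\eps(q_0/s)^{1/2})$ in total.
\end{proof}

The second lemma, a standard lattice point count, shows that the sequence $bn^d\bmod q$ rarely repeats a value.

\begin{lemma}\label{repeats}
Let $N\leq q_1$. The map $n\mapsto bn^d\bmod q$ on $\{1,\dots,N\}$ takes each value at most $d^{\omega(q)}$ times. The set $\mathcal B$ of those $n$ whose value is taken more than once satisfies
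\[
\#\mathcal B\ll q^\eps N\big(q_1^{-1/d}+N/q_1\big).
\]
\end{lemma}

\begin{proof}
The first claim follows by reducing modulo the squarefree number $q_1$. If $x^d\equiv y^d\pmod{q_1}$, then, arguing prime by prime, we have $x\equiv\zeta y\pmod{q_1}$ for one of the at most $d^{\omega(q)}$ solutions of $\zeta^d\equiv1\pmod{q_1}$. For fixed $\zeta$ this congruence defines a lattice of covolume $q_1$. It suffices to bound the number $T$ of its points $(x,y)\in[1,N]^2$ with $x\neq y$, and we may assume $T\geq1$.

If these points lie on one line through the origin, they are multiples of a lattice vector $(x_0,y_0)$ with distinct positive coordinates. Since $q_1\mid x_0^d-y_0^d$, we have $\max(x_0,y_0)\geq q_1^{1/d}$, and so $T\leq Nq_1^{-1/d}$. Otherwise, triangulate the convex hull of these points and the origin, using all of them as vertices. We get at least $T-1\geq T/2$ triangles inside $[0,N]^2$, each of area at least $q_1/2$. Hence $T\leq4N^2/q_1$.
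\end{proof}

\section{Convergence for rational numbers}\label{SecConv}

We can now prove \cite[Theorem 4.1]{FKZ20}, with an explicit value of $\delta$.

\begin{theorem}\label{convergence}
Fix $d,m\geq2$ and $0<\delta_0<1/(4m)$, and put $\delta=\delta_0/(6m)$. As $q\to\infty$ through integers with $\tilde q\geq q^{1-\delta}$,
\[
R^{(m)}(N,d,b/q,f)\to\int f,
\]
uniformly for $(b,q)=1$, for $q^{1-1/(2m)+\delta_0}\leq N\leq q^{1-\delta_0}$, and for $f$ of bounded size.
\end{theorem}

Put $s=q/N$. Since $q_0\leq(q/\tilde q)^{3/2}$, the hypotheses give
\begin{equation}\label{ranges}
q_0^m\leq q^{\delta_0/4},\qquad s\geq q^{\delta_0},\qquad s^m\leq q^{1/2-m\delta_0}.
\end{equation}
Let $g(y_1,\dots,y_{m-1})=f(y_1-y_2,\dots,y_{m-1}-y_m)$, where $y_m=0$. Then $\int g=\int f$, and there is $A\ll1$ such that $|y_i-y_j|\leq A$ on the support of $g$ for all $i,j\leq m$. Write $\bm n\sim\bm a$ when $\bm n\in\{1,\dots,N\}^m$ reduces to a point of $\mathcal C(\bm a,q)$. The substitution $a_i-a_{i+1}=ql_i+bn_i^d-bn_{i+1}^d$ gives
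\begin{equation}\label{unfold}
R^{(m)}(N,d,b/q,f)=\frac1N\sum_{\bm a}g(\bm a/s)\,\#\{\bm n\sim\bm a:\ n_i\text{ distinct}\}.
\end{equation}
For large $q$ we have $As<q$. If $g(\bm a/s)\neq0$ and the $a_i$ are distinct, they are then distinct modulo $q$, and this forces the $n_i$ to be distinct. So \eqref{unfold} equals $R^*(g)+\mathcal D$, where
\[
R^*(g)=\frac1N\sideset{}{^*}\sum_{\bm a}g(\bm a/s)\,\#\{\bm n\sim\bm a\}
\]
and $\mathcal D$ collects the terms of \eqref{unfold} in which two of $a_1,\dots,a_m$ coincide. The theorem is a consequence of the next two lemmas, which hold with the same uniformity.

\begin{lemma}\label{offdiagonal}
For every $g\in C_c^\infty(\R^{m-1})$ we have $R^*(g)=\int g+o(1)$.
\end{lemma}

\begin{lemma}\label{diagonal}
We have $\mathcal D=o(1)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{offdiagonal}]
Expand the indicator function of $\{1,\dots,N\}$ modulo $q$ as $\sum_{-q/2<r\leq q/2}c_re(rx/q)$. Here $c_0=1/s$, and $|c_r|\leq1/|r|$ for $r\neq0$. Then
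\[
\#\{\bm n\sim\bm a\}=\sum_{\bm r}c_{r_1}\cdots c_{r_m}S(\bm a,\bm r,q).
\]
Since $Ns^m=qs^{m-1}$, Lemma \ref{average} and \eqref{ranges} show that $\bm r=\bm 0$ contributes $\int g+O(q^{-\delta_0/4+\eps})$ to $R^*(g)$.

Suppose that $r_i\neq0$. The $m-1$ differences $a_j-a_i$, $j\neq i$, determine $\bm a$, and they are non-zero integers of absolute value at most $As$. Apply Proposition \ref{expsum} and sum over each difference separately by \eqref{gcd}:
\[
\sideset{}{^*}\sum_{\bm a}\big|g(\bm a/s)S(\bm a,\bm r,q)\big|\ll q_0^mq^{1/2+\eps}s^{m-1}(r_i,q).
\]
By \eqref{gcd} again, both $\sum_r|c_r|$ and $\sum_{r\neq0}|c_r|(r,q)$ are $O(q^\eps)$. The frequencies $\bm r\neq\bm0$ therefore contribute
\[
\ll N^{-1}q_0^mq^{1/2+\eps}s^{m-1}=q_0^ms^mq^{-1/2+\eps}\leq q^{-\delta_0+\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{diagonal}]
By \eqref{ranges} we have $N/q_1=q_0/s\leq q^{-\delta_0/2}$ and $q_1\geq q^{1/2}$. Thus Lemma \ref{repeats} applies, and $\#\mathcal B\ll Nq^{-\eta+\eps}$ with $\eta=\min(\delta_0,1/d)/2$.

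For $1\leq n\leq N$, let $V(n)\geq1$ be the number of integers $a$ with $|a|\leq As$ such that $bn^d+a\equiv bx^d\pmod q$ for some $1\leq x\leq N$. Any $m-1$ distinct non-zero such integers, taken in any order, form a vector $\bm a$ for which some $\bm n\sim\bm a$ has $n_m=n$. Let $g_+\geq0$ be a test function equal to $1$ on $[-A,A]^{m-1}$. By Lemma \ref{offdiagonal},
\begin{equation}\label{moment}
\sum_{n\leq N}V(n)^{m-1}\ll N+\sum_{n\leq N}\binom{V(n)-1}{m-1}\leq N+NR^*(g_+)\ll N.
\end{equation}

A pair $(\bm a,\bm n)$ contributing to $\mathcal D$ has $a_i=a_j$ for some $i\neq j$, and then $n_i\in\mathcal B$. Given $i$, $j$ and $n_i$, each of the other $m-2$ differences $a_l-a_i$ has at most $V(n_i)$ values. These determine $\bm a$, and Lemma \ref{repeats} leaves $O(q^\eps)$ choices for $\bm n$. By H\"older's inequality and \eqref{moment},
\[
\mathcal D\ll\frac{q^\eps}{N}\sum_{n\in\mathcal B}V(n)^{m-2}\ll q^\eps\Big(\frac{\#\mathcal B}{N}\Big)^{1/(m-1)}=o(1).\qedhere
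\]
\end{proof}

\begin{remark}
The term $\mathcal D$ is absent from \cite[(4.2)]{FKZ20}. It vanishes when $d=2$, $q$ is prime and $N<q/2$, as in \cite{RSZ01}, but not in general. For instance, if $q=pp'$ with odd primes $p>p'$, then the integers $(p\pm p')/2$ have the same square modulo $q$. Lemmas \ref{repeats} and \ref{diagonal} serve only to cover this point.
\end{remark}

\section{A criterion independent of the degree}\label{SecCriterion}

For fractions in lowest terms the next result is \cite[Theorem 5.1]{FKZ20}, and its case $d=2$ is \cite[Theorem 1]{Z03}. We allow unreduced fractions because Theorem \ref{dichotomy} does not exclude them.

\begin{theorem}\label{criterion}
Let $d\geq2$, let $\alpha$ be irrational, and suppose that $q_j\to\infty$ and
\begin{equation}\label{approx}
\Big|\alpha-\frac{b_j}{q_j}\Big|\leq q_j^{-d-1}
\end{equation}
for all large $j$. Let $u_j$ be the squarefree part of $Q_j=q_j/(b_j,q_j)$, so that $u_j=\tilde q_j$ when $b_j/q_j$ is in lowest terms. These three conditions are equivalent:
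\begin{enumerate}
\item $n^d\alpha\bmod1$ is Poissonian with respect to $(b_j/q_j)$;
\item $n^2\alpha\bmod1$ is Poissonian with respect to $(b_j/q_j)$;
\item $\log u_j/\log q_j\to1$.
\end{enumerate}
\end{theorem}

The proof uses the divergence and comparison arguments of \cite[Lemmas 6 and 5]{RSZ01}, and chooses $N_j$ as in \cite{FKZ20}.

\begin{proof}
Hypothesis \eqref{approx} for $d$ implies the same hypothesis for $2$. It is therefore enough to prove, for every $d$, that (1) and (3) are equivalent.

(1) $\Longrightarrow$ (3). Let $\log N_j/\log q_j\to1$, and suppose that (3) fails. Then there are $\eta>0$ and infinitely many $j$ for which, omitting the index,
\[
u\leq q^{1-4\eta},\qquad q^{1-\eta}\leq N\leq q^{1+\eta}.
\]
Write $Q=uw^2$. Since $uw=(uQ)^{1/2}\leq q^{1-2\eta}$, there are at least $\lfloor q^\eta\rfloor$ positive multiples $n\leq q^{1-\eta}$ of $uw$. Each satisfies $Q\mid n^d$, so the distance from $n^d\alpha$ to an integer is at most
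\[
n^dq^{-d-1}\leq q^{-1-d\eta}\leq1/N.
\]
If $f\geq0$ equals $1$ on $[-2,2]^{m-1}$, the $m$-tuples of these multiples give $R^{(m)}(N,d,\alpha,f)\gg q^{m\eta-1-\eta}$ for large $q$. This is unbounded when $m>1+1/\eta$, so (1) fails.

(3) $\Longrightarrow$ (1). Since $u_j\leq Q_j\leq q_j$, we have $\log Q_j/\log q_j\to1$. Reducing the fractions preserves \eqref{approx}, so we may assume that $(b_j,q_j)=1$ and $u_j=\tilde q_j$.

Fix $k\geq2$ and put $N_{j,k}=\lfloor q_j^{1-1/(4k)}\rfloor$. Let $2\leq m\leq k$, let $f$ have size at most $k$, and fix a test function $f_+\geq0$ equal to $1$ on $[-k-1,k+1]^{m-1}$. In the sum defining $R^{(m)}(N_{j,k},d,b_j/q_j,f)$, replacing $b_j/q_j$ by $\alpha$ moves each argument of $f$ by at most $\theta_j=(N_{j,k}/q_j)^{d+1}\leq1$. By the mean value theorem, the sum changes by at most
\[
mk\,\theta_j\,R^{(m)}(N_{j,k},d,b_j/q_j,f_+).
\]
As $j\to\infty$ we have $\theta_j\to0$, and by (3) Theorem \ref{convergence} applies to both $f$ and $f_+$, with $\delta_0=1/(8k)$. Hence there is $j_k$ such that
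\[
\Big|R^{(m)}(N_{j,k},d,\alpha,f)-\int f\Big|\leq\frac1k
\]
for all $j\geq j_k$, all $2\leq m\leq k$ and all $f$ of size at most $k$. We may take $j_2<j_3<\cdots$. Set $N_j=N_{j,k}$ for $j_k\leq j<j_{k+1}$, and $N_j=q_j$ for $j<j_2$. Then $\log N_j/\log q_j\to1$, and $n^d\alpha\bmod1$ is Poissonian along $N_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
As $\alpha$ is irrational, $q_j\to\infty$. For each $d\geq2$, inequality \eqref{approx} holds as soon as $k_j\geq d+1$. So Theorem \ref{criterion} applies in every degree, and its condition (3) does not involve $d$.
\end{proof}

\end{document}
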